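# A short proof of the LeFloch–Pascual-de-Zulueta theorem on the viscous relativistic Riemann problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** LeFloch and Pascual-de-Zulueta constructed self-similar viscous profiles for the relativistic Euler equations with arbitrary Riemann data and proved that they converge to the classical Riemann solution. We give a short proof of the full theorem. An effective pressure, monotone on each half of the profile, gives the uniform bounds. One application of the Leray–Schauder alternative gives existence. The limit is identified by writing genuine nonlinearity as convexity of a function of one variable, whose chords are the shocks.

## 1. The theorem

In two-dimensional Minkowski space with metric $\operatorname{diag}(-1,1)$, a fluid state $z=(\mu,\theta)$ consists of a density $\mu>0$ and a rapidity $\theta\in\mathbb R$. Put
$$U=(\cosh\theta,\sinh\theta),\qquad N=(\sinh\theta,\cosh\theta),\qquad T^{\alpha\beta}=\mu U^\alpha U^\beta+p(\mu)N^\alpha N^\beta ,$$
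and write $h=\mu+p$ and $c=\sqrt{p'(\mu)}$. We consider
$$\partial_\alpha T^{\alpha\beta}=\varepsilon\,\partial_\alpha(\tau_+\partial^\alpha U^\beta),\qquad \tau_+=\sqrt{\max(t^2-x^2,0)},\tag{1}$$
with initial state $z_L$ for $x<0$ and $z_R$ for $x>0$. The case $\varepsilon=0$ is the relativistic Euler system. We use two hypotheses.

* **(H1)** $p\in C[0,\infty)\cap C^1(0,\infty)$, $p(0)=0$, and $0<b_-\le p'\le b_+<1$.
* **(H2)** $p\in C^2(0,\infty)$ and $\mathcal G:=hp''+2p'(1-p')>0$ (genuine nonlinearity).

Note that (H1) gives $b_-\mu\le p(\mu)<\mu$.

Inside the light cone, let $z$ depend only on $\zeta=\operatorname{artanh}(x/t)$. Set
$$q=\theta',\qquad r=\zeta-\theta,\qquad\text{so that}\quad r'=1-q.$$
We have $\tau_+\partial_\alpha\zeta=S_\alpha:=(-\sinh\zeta,\cosh\zeta)$, so (1) becomes $S_\alpha(T^{\alpha\beta})'=\varepsilon(U^\beta)''$. Its components along $U$ and $N$ are
$$\mu'\sinh r=q\,(h\cosh r-\varepsilon q),\qquad \varepsilon q'=c^2\mu'\cosh r-hq\sinh r.\tag{2}$$

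**Definition.** A *profile* from $z_L$ to $z_R$ is a continuous map $z:\mathbb R\to(0,\infty)\times\mathbb R$ such that:

* $z(-\infty)=z_L$, $z(+\infty)=z_R$, and $q=\theta'$ is continuous and bounded;
* there is a *regular junction* $\zeta_*$, meaning that $q(\zeta_*)=0$ and $r$ has the sign of $\zeta-\zeta_*$;
* on the two *branches* $\zeta<\zeta_*$ and $\zeta>\zeta_*$, the functions $\mu,q$ are $C^1$ and solve (2).

We write $z(\zeta_*)=(\mu_*,\theta_*)$, so $\theta_*=\zeta_*$.

The conservative variable $W=(T^{00},T^{01})$ is a global coordinate with range the convex cone $\mathcal C=\{W^0>|W^1|\}$. Indeed, $\mu$ is the unique root in $(0,W^0]$ of $(W^0-\mu)(W^0+p(\mu))=(W^1)^2$, whose left side has negative derivative, and $\tanh\theta=W^1/(W^0+p)$. Put $F(W)=(T^{01},T^{11})$. A *convex entropy pair* is a pair $\mathcal E,\mathcal Q\in C^2(\mathcal C)$ with $\mathcal E$ convex and $D\mathcal Q=D\mathcal E\,DF$.

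**Theorem.** *Assume (H1) and fix any two states $z_L,z_R$. There are positive constants $\varepsilon_0,m,M,\Theta,Z,\nu,C$, depending only on $z_L,z_R,b_\pm$, with the following properties.*

**(a)** *For each $0<\varepsilon<\varepsilon_0$ there is a profile from $z_L$ to $z_R$.*

**(b)** *Every such profile has $\mu\in C^1(\mathbb R)$ and $\theta\in C^2(\mathbb R)$, solves (2) on $\mathbb R$, and satisfies*
$$m\le\mu\le M,\qquad|\theta|\le\Theta,\qquad \operatorname{TV}(\mu)+\operatorname{TV}(\theta)+\varepsilon\int_{\mathbb R}q^2\,d\zeta\le C,\tag{3}$$
$$|z(-\zeta)-z_L|+|z(\zeta)-z_R|\le C\omega(\zeta)\quad(\zeta\ge Z),\qquad \omega(\zeta):=e^{-\nu(e^{|\zeta|}-e^Z)/\varepsilon}.\tag{4}$$
*Its extension by $z_L$ for $x\le-t$ and by $z_R$ for $x\ge t$ solves (1) in distributions on $t>0$ and has the Riemann data as initial trace.*

**(c)** *Assume also (H2). For every choice of profiles $z^\varepsilon$, we have $z^\varepsilon-z^0\to0$ in $L^1(\mathbb R,d\zeta)$ as $\varepsilon\downarrow0$. Here $z^0$ is the classical Riemann solution, with at most one rarefaction or Lax shock of each family. It is a weak Euler solution of bounded variation with the given Riemann data, and it equals the end states for $|x|>t\tanh Z$. It satisfies $\partial_t\mathcal E+\partial_x\mathcal Q\le0$ for every convex entropy pair.*

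### Previous work

For $p\in C^3$ satisfying (H1) and (H2), and for the profiles they construct, this is the main theorem of LeFloch and Pascual-de-Zulueta [LP, Theorem 2.2]. Theirs is the only earlier proof I know. Their profiles are profiles in the sense above, and (4) contains their superexponential estimate.

The wave-operator viscosity is due to Chaddha and Reintjes [CR]. The inviscid Riemann problem was solved by Smoller and Temple [ST] for isothermal pressure and by Chen [Ch] for more general pressures. Self-similar viscosity, and its treatment by Leray–Schauder theory, go back to Dafermos [D]. The representation by one kernel on each side of a singular point was used for physical viscosity by Tzavaras [Tz] and by Joseph and LeFloch [JL].

From [LP] I take the regular junction, the monotonicity of $\mu$ and $\theta$ on each branch, and the use of the linear equation for $q$ on the tails. These facts are proved again below.

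### What is new

The contribution is the proof, which rests on two observations.

1. The *effective pressure* $\Pi=p-\varepsilon q/\cosh r$ is monotone on each branch and satisfies $\Pi+\varepsilon\ge b_-\mu$. This bounds the density from both sides at once. The quantity is an analogue of the effective viscous flux of compressible Navier–Stokes theory [H].
2. In the coordinates $(\mu-p,\ \mu p)$, condition (H2) says that the pressure law is a strictly convex graph, and shocks are its chords. The limit is then found as in Oleinik's convex-hull construction for a scalar conservation law.

The table shows what is replaced.

| Step in [LP] | Here |
|---|---|
| Derivative barrier, weighted fluxes, separate lower density bound (Lemmas 3.2–3.4) | Lemma 1 |
| Upper bound on $q$ from genuine nonlinearity (Lemma 3.6) | Not needed |
| Linearized problem, singular local theory with $C^1$ parameter dependence, compactness of shooting parameters, simplicial continuation (§§2.3, 2.4, 3.2) | One explicit compact map (§3) |
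| Monotonicity of shock speeds (Lemma 3.9) | Monotonicity of chord slopes |
| BV chain rule and five-step classification of limits (§3.4) | Two convexity arguments (§5) |

The proof also gives slightly more. Parts (a) and (b) need neither genuine nonlinearity nor more than one derivative of $p$. Parts (b) and (c) hold for all profiles.

Besides elementary analysis, including the Arzelà–Ascoli and Helly theorems, we use only the following result [GD].

**Leray–Schauder alternative.** *Let $\Omega$ be a bounded open subset of a Banach space $X$, and let $w_0\in\Omega$. Let $\Phi:\overline\Omega\to X$ be continuous with relatively compact image. If $w\ne(1-\lambda)w_0+\lambda\Phi(w)$ for all $w\in\partial\Omega$ and $0<\lambda<1$, then $\Phi$ has a fixed point.*

The reflection $(\zeta,\theta)\mapsto(-\zeta,-\theta)$ preserves (2) and exchanges the branches. It therefore suffices to prove statements about branches on the right one.

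## 2. A priori estimates

Assume (H1) and define
$$\Pi=p-\frac{\varepsilon q}{\cosh r},\qquad K=(\mu+\Pi)\cosh r=h\cosh r-\varepsilon q .$$
For $r\ne0$, system (2) is equivalent to
$$\mu'=kq,\quad \varepsilon q'=aq,\qquad\text{where}\quad k=(\mu+\Pi)\coth r,\quad a=c^2K\coth r-h\sinh r.\tag{5}$$
Differentiate $K$ and $\Pi$, and substitute $\varepsilon q'$ from (2). The terms containing $c^2$ cancel, leaving
$$K'=\mu'\cosh r+h\sinh r,\qquad \Pi'=\Bigl(\mu+\Pi+\frac{\varepsilon}{\cosh r}\Bigr)q\tanh r.\tag{6}$$
Hence, wherever $\mu'\neq0$,
$$\frac{d\theta}{d\mu}=\frac{\tanh r}{\mu+\Pi},\qquad \frac{d\Pi}{d\mu}=\Bigl(1+\frac\varepsilon K\Bigr)\tanh^2r,\qquad (p-\Pi)\frac{d\zeta}{d\mu}=\frac{\varepsilon\tanh r}{K}.\tag{7}$$

Put $\kappa=1+1/b_-$, $\alpha_L=\theta_*-\theta_L$ and $\alpha_R=\theta_R-\theta_*$.

**Lemma 1.** *On each branch of a profile, $K>0$ and $\theta,\mu,\Pi$ are monotone. For $i=L,R$, the increment $\alpha_i$ has the sign of $\mu_i-\mu_*$, and*
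$$|\alpha_i|\le\Bigl|\log\frac{\mu_i}{\mu_*}\Bigr|,\qquad \Bigl|\log\frac{p(\mu_i)+\varepsilon}{p(\mu_*)+\varepsilon}\Bigr|\le\kappa|\alpha_i|.\tag{8}$$

*Proof.* Work on the right branch. Since $\varepsilon q'=aq$, the function $q$ vanishes identically or nowhere. We have $K(\zeta_*)>0$. At a zero of $K$ we would have $\mu'=0$ and $K'=h\sinh r>0$, so there is no first zero. Thus $K>0$, and $\mu'$ and $\Pi'$ have the sign of $q$.

Since $q$ is bounded, $\Pi$ runs monotonically from $p(\mu_*)$ to $p(\mu_R)$. In particular $\Pi>0$, so (5) gives $|(\log\mu)'|\ge|q|$. This proves the first inequality in (8).

We claim that $\psi:=\Pi+\varepsilon-b_-\mu\ge0$. At both ends of the branch, $\psi\ge\varepsilon$. So a component of $\{\psi<0\}$ would be a bounded interval with $\psi=0$ at its ends. On it $p-\Pi>\varepsilon$, hence $q>1$. Then $r$ decreases while $\mu$ and $K$ increase, so $d\Pi/d\mu$ decreases by (7). Thus $\psi$ is a concave function of $\mu$ vanishing at both ends, and it cannot be negative. This proves the claim.

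Now (6) gives
$$|\Pi'|\le(\mu+\Pi+\varepsilon)|q|\le\kappa(\Pi+\varepsilon)|q|.$$
Integration proves the second inequality in (8). ∎

Define
$$\Gamma=\frac2{b_-}e^{\kappa|\theta_R-\theta_L|},\qquad m=\frac{\min(\mu_L,\mu_R)}{\Gamma},\qquad M=\Gamma\max(\mu_L,\mu_R),\qquad \varepsilon_0=b_-m,$$
$$V=2\log(M/m),\qquad \Theta=|\theta_L|+V,\qquad Z=\Theta+\operatorname{artanh}(b_+^{1/4}).$$

**Lemma 2.** *Let $0<\varepsilon<\varepsilon_0$ and $0\le\lambda\le1$. Every profile from $z_L$ to $z_\lambda:=z_L+\lambda(z_R-z_L)$ satisfies (3), and (4) with $z_\lambda$ in place of $z_R$. Moreover,*
$$\Pi\ge p(m),\qquad \frac r{\zeta-\zeta_*}\ge\frac mM,\qquad \varepsilon|q|\le C\min(1,\omega).\tag{9}$$
*The constants $C,\nu$ depend only on $z_L,z_R,b_\pm$.*

*Proof.* **State and variation.** Suppose that $\mu_*$ does not lie between the two end densities. Then the two increments have the same sign, so $|\alpha_L|\le|\theta_R-\theta_L|$. Since $\varepsilon<m<\mu_L$, the second inequality in (8) gives
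$$\mu_*\ge p(\mu_*)\ge\frac{2\mu_L}{\Gamma}-\varepsilon\ge m,\qquad \mu_*\le\frac{p(\mu_*)}{b_-}\le\frac\Gamma2(\mu_L+\varepsilon)\le M.$$
So $m\le\mu_*\le M$ in all cases. Monotonicity and the first inequality in (8) now give
$$m\le\mu\le M,\quad p(m)\le\Pi\le M,\quad \operatorname{TV}(\mu)\le2M,\quad \int|q|\le V,\quad|\theta|\le\Theta.$$

**Lower bound on $r$.** On the right branch, $r'\ge1$ if $q\le0$. If $q>0$, then $r\coth r\ge1$ gives
$$(\mu r)'=(\mu+\Pi)\,q\,r\coth r+\mu(1-q)\ge\mu\ge m.$$
In both cases $r\ge(m/M)(\zeta-\zeta_*)$.

**Derivative and tails.** For $|\zeta|\le Z$ we have $\varepsilon|q|=|p-\Pi|\cosh r\le M\cosh(Z+\Theta)$. For $\zeta\ge Z$ we have $r\ge\zeta-\Theta>0$ and $c^2\coth^2r\le\sqrt{b_+}<1$. Hence, for some $\nu>0$,
$$a=-h\sinh r\,(1-c^2\coth^2r)-\varepsilon c^2q\coth r\le-\nu e^\zeta+\varepsilon|q|.\tag{10}$$
Integrating $\varepsilon q'=aq$ gives $|q(\zeta)|\le e^V|q(Z)|\,\omega(\zeta)$. Together with the reflected estimate, this completes (9).

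For $\zeta\ge Z$, the coefficient $k$ is bounded and $\int_\zeta^\infty\omega\le\varepsilon\omega(\zeta)/\nu$. Integrating $\theta'=q$ and $\mu'=kq$ therefore gives (4). Finally, $\varepsilon\int q^2\le V\sup\varepsilon|q|$, which completes (3). ∎

**Proof of (b).** Only regularity at the junction and extension across the light cone remain.

Put $\ell=\zeta-\zeta_*$. As $\ell\to0$ we have $r/\ell\to1$, so
$$\ell a/\varepsilon\to c^2(\mu_*)h(\mu_*)/\varepsilon>1.$$
The equation $\varepsilon q'=aq$ then gives $q=O(|\ell|^\beta)$ for some $\beta>1$. By (5), $\mu'$ and $q'$ tend to zero at the junction. Thus $\mu\in C^1$, $\theta\in C^2$, and (2) holds on $\mathbb R$.

Inside the cone, $\partial_\alpha U^\beta=qS_\alpha N^\beta/\tau_+=O(e^{2|\zeta|}|q|/t)$. By (9), this tends to zero at the light rays. After extension, the flux $T^{\alpha\beta}-\varepsilon\tau_+\partial^\alpha U^\beta$ is therefore continuous on $t>0$. It is $C^1$ and divergence free off the two rays, so it is divergence free in distributions. The extension is bounded and equals the initial step outside $[-t,t]$, so its $L^1$ distance from that step is $O(t)$. ∎

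## 3. Existence: proof of (a)

Fix $0<\varepsilon<\varepsilon_0$. We freeze the coefficients in (5) and solve the resulting linear problem, using $\ell=\zeta-\zeta_*$ as the variable.

**The domain.** Let $X$ be the Banach space of continuous pairs $w=(\mu,q)$ on $\mathbb R$ with
$$\|w\|=\|\mu\|_\infty+\|q\|_\infty+\|q\|_1<\infty.$$
For $w\in X$ with $\mu>0$, put $r(\ell)=\ell-\int_0^\ell q$ and define $\Pi,K,k,a$ by the formulas of §2. Let $\Lambda=1+M+V+C/\varepsilon$, with $C$ from (9), and set
$$\Omega=\Bigl\{w:\ \|w\|<\Lambda,\quad\inf\mu>\frac m2,\quad\inf\Pi>0,\quad\inf_{\ell\ne0}\frac r\ell>\frac m{2M}\Bigr\}.$$
This set is bounded and contains $w_0=(\mu_L,0)$. It is open because $r-\ell$, $r/\ell$ and $\Pi$ depend continuously on $w$ in the supremum norm.

**The map.** The constants $C_1,\gamma>0$ below may depend on $\varepsilon$, but all bounds are uniform in $w\in\overline\Omega$. On $\overline\Omega$ we have
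$$\frac m{2M}\le\frac r\ell\le1+\Lambda,\qquad \frac m2\le\mu+\Pi\le C_1.$$
So $k$ has the sign of $\ell$, and $m/2\le|k|\le C_1(1+1/|\ell|)$. For $\ell>0$, the coefficient $a$ has three properties:

* it is bounded on compact subsets of $(0,\infty)$;
* $a\ge\varepsilon\gamma/\ell$ for small $\ell$, by its definition in (5);
* $a\le-\varepsilon$ for large $\ell$, by the identity in (10).

For $\ell<0$ the same holds with $-a$ and $|\ell|$. Let $\varphi_\pm$ be the multiple of $\exp(\varepsilon^{-1}\int_{\pm1}^\ell a)$ on $\{\pm\ell>0\}$ with integral one, extended by zero. The three properties give
$$0\le\varphi_\pm\le C_1|\ell|^\gamma e^{-|\ell|}.\tag{11}$$

There is a unique combination $\tilde q=d_-\varphi_-+d_+\varphi_+$ with
$$\int\tilde q=\theta_R-\theta_L,\qquad\int k\tilde q=\mu_R-\mu_L.$$
Indeed, the determinant of this linear system is $\int k\varphi_+-\int k\varphi_-\ge m$. Its entries are bounded by (11), so $d_\pm$ are bounded too. Define
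$$\Phi(w)=(\tilde\mu,\tilde q),\qquad\tilde\mu(\ell)=\mu_L+\int_{-\infty}^\ell k\tilde q.$$

**Compactness and continuity.** The functions $\tilde q$ are bounded in modulus by a fixed multiple of $|\ell|^\gamma e^{-|\ell|}$. They are uniformly Lipschitz on compact subsets of $\mathbb R\setminus\{0\}$, since $\varepsilon\tilde q'=a\tilde q$ there. The derivatives $\tilde\mu'=k\tilde q$ are dominated by one integrable function. By Arzelà–Ascoli on $[-\infty,\infty]$ and dominated convergence, $\Phi(\overline\Omega)$ is relatively compact in $X$.

If $w_n\to w$, then $a_n\to a$ and $k_n\to k$ locally uniformly away from $0$. So $\Phi(w_n)\to\Phi(w)$ pointwise by dominated convergence, and then in $X$ by compactness.

**The fixed point.** Suppose that $w=(1-\lambda)w_0+\lambda\Phi(w)$ with $w\in\overline\Omega$ and $0<\lambda\le1$. Then $q=\lambda\tilde q$ and $\mu=\mu_L+\int_{-\infty}^\ell kq$. Thus $q(0)=0$, and (5) holds for $\ell\ne0$. Set
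$$\theta=\theta_L+\int_{-\infty}^\ell q,\qquad\zeta=\ell+\theta|_{\ell=0}.$$
Then $\zeta-\theta=r$, so $(\mu,\theta)$ is a profile from $z_L$ to $z_\lambda$. Lemma 2 shows that $w\in\Omega$, so $w\notin\partial\Omega$. The Leray–Schauder alternative gives a fixed point of $\Phi$. By the case $\lambda=1$, it yields a profile from $z_L$ to $z_R$. ∎

## 4. The Euler waves

From now on assume also (H2). The map $\mu\mapsto\mu-p(\mu)$ is an increasing bijection of $(0,\infty)$. Define $f$ by
$$f(\mu-p(\mu))=\mu\,p(\mu).$$
Evaluating $f'$ and $f''$ at $\mu-p(\mu)$, we find
$$f'=\frac{p+\mu c^2}{1-c^2},\qquad c^2=\frac{f'-p}{f'+\mu},\qquad f''=\frac{\mathcal G}{(1-c^2)^3}>0.\tag{12}$$
So $f$ is strictly convex.

For $\mu,\Pi>0$ and $r\ge0$, define
$$\xi=\mu-\Pi,\qquad\eta=\mu\Pi,\qquad A=(\mu+\Pi)\sinh r\cosh r,\qquad B=\mu\sinh^2r+\Pi\cosh^2r.$$
Since $B+\mu=(\mu+\Pi)\cosh^2r$ and $B-\Pi=(\mu+\Pi)\sinh^2r$, we have
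$$\tanh^2r=\frac{B-\Pi}{B+\mu},\qquad A^2=(B+\mu)(B-\Pi)=B^2+B\xi-\eta.\tag{13}$$
The quotient in (13) is strictly increasing in $B$.

When $\Pi=p(\mu)$, the quantities $-A$ and $B$ are the fluxes of energy and momentum through the ray $\zeta=\theta+r$, in the rest frame of that ray. The Rankine–Hugoniot conditions say that they agree on its two sides. By (13), for two distinct densities this means that *on both sides, $B$ equals the slope of the corresponding chord of $f$*.

For each $\rho>0$ we now define the classical 2-wave from a left state $(\rho,\vartheta_R(\rho))$ to $z_R$.

**Rarefactions ($\rho\le\mu_R$).** Put $\vartheta_R(\rho)=\theta_R-\int_\rho^{\mu_R}(c/h)\,d\mu$. For $\rho\le\mu\le\mu_R$, place the state $(\mu,\vartheta_R(\mu))$ on the ray
$$\zeta=\vartheta_R(\mu)+\operatorname{artanh}c(\mu).\tag{14}$$
Here $d\zeta/d\mu=\mathcal G/(2hc(1-c^2))>0$. This defines a $C^1$ fan, which solves (2) with $\varepsilon=0$.

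**Shocks ($\rho>\mu_R$).** Let $B$ be the slope of the chord of $f$ determined by $\mu_R$ and $\rho$. It lies strictly between the values of $f'$ at the ends of the chord, so $B>p(\mu_R)$. The product $(B+\mu)(B-p(\mu))$ therefore has the same positive value $A^2$ at $\mu=\mu_R$ and at $\mu=\rho$. At these two densities, define $r_R,r_\rho>0$ by the first formula in (13) with $\Pi=p$. Put
$$\sigma(\rho)=\theta_R+r_R,\qquad\vartheta_R(\rho)=\sigma(\rho)-r_\rho.$$
The jump from $(\rho,\vartheta_R(\rho))$ to $z_R$ at $\zeta=\sigma(\rho)$ satisfies the Rankine–Hugoniot conditions. Comparing (12) with (13) gives the Lax inequalities $\tanh r_R>c(\mu_R)$ and $\tanh r_\rho<c(\rho)$. The chord slope $B$ increases with $\rho$, and hence so does $\sigma(\rho)$.

At both states, $\mu=A\coth r-B$ and $p=B-A\tanh r$. The positive jumps $\Delta\mu=\rho-\mu_R$ and $\Delta p=p(\rho)-p(\mu_R)$ are thus
$$\Delta\mu=\frac{A\sinh(r_R-r_\rho)}{\sinh r_R\sinh r_\rho},\qquad\Delta p=\frac{A\sinh(r_R-r_\rho)}{\cosh r_R\cosh r_\rho}.$$
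So $\vartheta_R(\rho)-\theta_R=r_R-r_\rho>0$. Multiplying the two formulas gives
$$\sinh^2(\vartheta_R(\rho)-\theta_R)=\frac{\Delta\mu\,\Delta p}{h(\mu_R)\,\bigl(h(\mu_R)+\Delta\mu+\Delta p\bigr)}.$$
The right side increases strictly in both jumps and tends to zero as $\rho\downarrow\mu_R$. Thus $\vartheta_R$ is continuous and strictly increasing on $(0,\infty)$.

**Entropy.** We use Lax's computation [La]. Let $W=W(\rho)$ and $W_R$ be the left and right states of the shock, and let $s=\tanh\sigma(\rho)$ be its speed. For a convex entropy pair, the entropy production is
$$P(\rho)=\mathcal Q(W_R)-\mathcal Q(W)-s\,\bigl(\mathcal E(W_R)-\mathcal E(W)\bigr).$$
Differentiating $F(W)-F(W_R)=s(W-W_R)$ in $\rho$ gives $(DF(W)-s)\dot W=\dot s\,(W-W_R)$. Therefore
$$\dot P=-\dot s\,\bigl[\mathcal E(W_R)-\mathcal E(W)-D\mathcal E(W)(W_R-W)\bigr]\le0,$$
because $\dot s\ge0$ and $\mathcal E$ is convex. Since $P\to0$ as $\rho\downarrow\mu_R$, we get $P\le0$.

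**The classical solution.** Reflection gives the 1-waves from $z_L$ to $(\rho,\vartheta_L(\rho))$, with $\vartheta_L$ strictly decreasing. It acts linearly on $W$, so it preserves the class of convex entropy pairs. By monotonicity, the equation
$$\vartheta_L(\rho)=\vartheta_R(\rho)\tag{15}$$
has at most one root. Section 5 shows that it has one.

At that root, the 1-wave lies in $\zeta<\vartheta_L(\rho)$ and the 2-wave lies in $\zeta>\vartheta_R(\rho)$. They fit together to form the classical Riemann solution $z^0$. It is a piecewise $C^1$ weak solution of bounded variation with the given data. It satisfies every convex entropy inequality, because entropy is conserved where $z^0$ is $C^1$ and $P\le0$ at each shock.

## 5. The limit: proof of (c)

On the right branch of a viscous profile, (5) and (6) give
$$B'=\mu'\sinh^2r+\Pi'\cosh^2r+2K(1-q)\sinh r=(K+h\cosh r)\sinh r.\tag{16}$$
So $B$ increases with $\zeta$. By Lemma 2, its derivative is bounded uniformly in $\varepsilon$ on bounded sets.

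Take any sequence $\varepsilon_j\downarrow0$ and any corresponding profiles $z_j=(\mu_j,\theta_j)$. After extraction, their junction states converge to some $(\rho,\bar\theta)$ with $m\le\rho\le M$.

**Lemma 3.** *We have $\bar\theta=\vartheta_R(\rho)$. Along a subsequence, $z_j$ converges almost everywhere on $(\bar\theta,\infty)$ to the 2-wave from $(\rho,\bar\theta)$ to $z_R$.*

*Proof.* If $\rho=\mu_R$, Lemma 1 shows that the right branches converge uniformly to $z_R$, and we are done. Otherwise let $I$ be the open interval between $\rho$ and $\mu_R$. For large $j$ we have $\mu_j'\ne0$ on the right branch, so we can use $\mu$ as the independent variable there.

**Passage to the limit.** By (7) and $K\ge m$, the functions $\theta_j(\mu)$ and $\Pi_j(\mu)$ are uniformly Lipschitz. Extend them by constants to $[m,M]$. After extraction they converge uniformly to Lipschitz functions $\theta(\mu)$ and $\Pi(\mu)$, with
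$$\theta(\rho)=\bar\theta,\qquad\theta(\mu_R)=\theta_R,\qquad\Pi=p\ \text{ on }\partial I.$$

The inverse functions $\zeta_j(\mu)$ are monotone. By (4), on each compact subset of $I$ they eventually take values in $[-\Theta,Z+1]$. By Helly's theorem, we may assume that they converge pointwise on $I$ to a bounded monotone function $\zeta(\mu)$. Then $r_j$ and $B_j$ converge pointwise to the corresponding functions $r=\zeta-\theta\ge0$ and $B$.

Dominated convergence in the first two equations of (7) gives
$$\frac{d\theta}{d\mu}=\frac{\tanh r}{\mu+\Pi},\qquad\frac{d\Pi}{d\mu}=\tanh^2r\qquad\text{a.e. on }I.\tag{17}$$
The third equation gives $d\zeta_j/d\mu=O(\varepsilon_j)$ on compact subsets of $\{\mu\in I:\Pi\ne p\}$. Together with (16), this shows that
$$\zeta\text{ and }B\text{ are locally constant on }\{\mu\in I:\Pi\ne p\}.\tag{18}$$

**Reduction to a graph.** By (17), almost everywhere on $I$,
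$$\frac{d\xi}{d\mu}=\frac1{\cosh^2r},\qquad\frac{d\eta}{d\mu}=\Pi+\mu\tanh^2r=\frac B{\cosh^2r}.$$
Since $r$ is bounded, $\mu\mapsto\xi$ is increasing and bi-Lipschitz. Thus $\eta=g(\xi)$ for a Lipschitz function $g$ on a compact interval in $(0,\infty)$. It satisfies $g'=B$ almost everywhere, and $g=f$ at both ends.

Moreover, $g(\xi)-f(\xi)$ has the sign of $\Pi-p(\mu)$. To see this, write $\xi=\hat\mu-p(\hat\mu)$. If $\Pi>p(\mu)$, then $\hat\mu<\mu$, and so $f(\xi)=\hat\mu\,p(\hat\mu)<\mu\Pi=g(\xi)$. The other two cases are the same.

**Case $\rho<\mu_R$.** Here $q_j>0$, so $\Pi\le p$ and $g\le f$. On a component of $\{g<f\}$, the function $g$ is affine by (18) and equals $f$ at the ends. This would be a chord lying below the convex function $f$, which is impossible. Hence $\Pi=p$ on $I$.

Now (17) gives $\tanh r=c$ almost everywhere and $\theta(\mu)=\vartheta_R(\mu)$. In particular $\bar\theta=\vartheta_R(\rho)$. Formula (14) holds almost everywhere, and then everywhere on $I$ because $\zeta$ is monotone. This is the rarefaction.

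**Case $\rho>\mu_R$.** Here $\zeta_j$ decreases with $\mu$. By (16), $B$ is nonincreasing, so $g$ is concave. It equals the strictly convex function $f$ at both ends, so $g>f$ in between. By (18), $\zeta$ and $B$ are constant on $I$, and $g$ is the chord of $f$.

Letting $\mu$ tend to the ends of $I$ in (13) gives $\zeta-\theta_R=r_R$ and $\zeta-\bar\theta=r_\rho$. That is, $\zeta=\sigma(\rho)$ and $\bar\theta=\vartheta_R(\rho)$. This is the shock.

**Return to the variable $\zeta$.** In both cases, the monotone functions $\zeta_j(\mu)$ converge pointwise. Their inverses $\mu_j(\zeta)$ therefore converge to the density of the wave at each of its continuity points in $(\bar\theta,\infty)$. Uniform convergence of $\theta_j(\mu)$ then gives convergence of the rapidity. ∎

By reflection, $\bar\theta=\vartheta_L(\rho)$ as well, and along a further subsequence the left branches converge to the 1-wave. So $\rho$ is the unique root of (15), and $z_j\to z^0$ almost everywhere on $\mathbb R$.

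Since $\omega\to0$ for $|\zeta|>Z$, estimate (4) shows that $z^0$ equals the end states there. It also gives
$$\int_{|\zeta|>Z}|z_j-z^0|\,d\zeta\le C\varepsilon_j/\nu.$$
On $[-Z,Z]$, bounded convergence applies. Hence $z_j-z^0\to0$ in $L^1(\mathbb R)$.

Every sequence of profiles with $\varepsilon_j\downarrow0$ thus has a subsequence converging to the same limit $z^0$, so the whole family converges. The other properties of $z^0$ were proved in §4. This completes the proof of the theorem. ∎
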